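# How Many Competitors Can an Open Chaotic Flow Sustain?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study species that compete for one resource while being advected through a hyperbolic chaotic saddle. We prove that the number of survivors is governed by a topological invariant, the number $b$ of accessible periodic points of the saddle. Any $b$ species can coexist, however unequal their replication ranges. In a strictly periodic flow at most $2b$ species keep an appreciable population, and a weak random jitter lowers this to $b$ with probability one. Both bounds are sharp. Flows with the same escape rate, Lyapunov exponent and fractal dimension can therefore differ in whether they permit coexistence at all. For striped populations in piecewise linear flows we derive and solve exact population equations that contain no fitted quantity.

## Introduction

In the classical models of a well stirred habitat, one limiting resource supports one species (Hardin 1960). Plankton communities are far richer than this suggests (Hutchinson 1961), and imperfect stirring is among the proposed explanations. In an open flow, replicating organisms collect along the fractal outflow curve of a chaotic saddle (Toroczkai *et al.* 1998), and simulations show several competitors persisting there (Károlyi *et al.* 2000).

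Scheuring *et al.* (2001) built a theory of this effect. Their population equations involve the probability $p_1$ that the edge of a filament belongs to the first species, for which they adopted the form

$$p_1=\frac{z^\alpha}{z^\alpha+\omega},\qquad z=N_1/N_2. \tag{1}$$

Coexistence is then stable for $0<\alpha<1$. The parameters $\alpha$ and $\omega$ were fitted to simulations of the baker map, so the theory cannot predict from the flow whether this condition holds. The authors also argued that a rare species can invade, and that their conclusions extend to more than two species.

This approach is reviewed by Tél *et al.* (2005). Later studies treated cyclic dominance (Károlyi *et al.* 2005), inertial competitors (Benczik *et al.* 2006) and fixation times in closed flows (Galla & Pérez-Muñuzuri 2016). For a single species there are exact results on the baker map (Toroczkai *et al.* 2001) and a geometric theory of fronts (Mitchell & Mahoney 2012). We know of no result that determines how many competitors a given open flow can carry.

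Here we determine that number from the replication rule itself, in two dimensions and without a closure assumption. The reason it is finite is that every surviving line of descent passes through one of finitely many small regions.

Several ingredients come from other fields. Hyperbolic sets of surfaces have finitely many boundary, or accessible, periodic points (Newhouse & Palis 1973; Grebogi *et al.* 1987; Bonatti & Langevin 1998). Ancestry is known to concentrate at the edge of expanding or drifting populations (Hallatschek & Nelson 2008; Wares & Pringle 2008). The use of non-crossing ancestral paths comes from first-passage percolation (Licea & Newman 1996; Häggström & Pemantle 1998).

We first describe the flow and the growth of a single population. We then define the competition, state the main theorem, and prove its coexistence and exclusion parts. The exact population equations follow, with an application to the baker map and a discussion.

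## Passive advection and the edges of the outflow curve

We observe the flow once per replication cycle. The mixing region consists of disjoint rectangles $Q_j=I_j\times J_j$, $j=1,\dots,r$, with sides at most 1. The advection map has finitely many *branches*. At step $n$, a branch $e$ from $Q_j$ to $Q_k$ takes a horizontal strip of $Q_j$ onto a vertical strip of $Q_k$:

$$\bigl(x,\psi_e(y+\xi_n)\bigr)\mapsto\bigl(\phi_e(x),y\bigr),\qquad x\in I_j,\ y\in J_k. \tag{2}$$

A periodic flow has $\xi_n=0$. In a flow with *jitter* $\delta$, the $\xi_n$ are independent and uniform on $[-\delta,\delta]$. We assume the following for all $\delta$ up to some $\delta_0>0$.

- The derivatives of $\phi_e$ and $\psi_e$ are Hölder continuous, with $0<a_0\le|\phi_e'|,|\psi_e'|\le a<1$. We extend both functions to the real line with these bounds.
- The horizontal strips are disjoint and lie at least $\eta>0$ from the top and bottom of their rectangles. The vertical strips are disjoint and lie at least $\eta$ from the left and right edges.
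- There are at least two branches, and any two rectangles are joined by paths of branches of every sufficiently large length.
- Fluid outside the horizontal strips leaves for good. Fluid entering outside the vertical strips carries only the resource.
- For $\xi_n=0$ the map preserves an area whose density is bounded above and below.

This is the usual form of a mixing horseshoe in coordinates adapted to its invariant foliations (Palis & Takens 1993, Appendices 1 and 2), and we take it as our definition of the flow. The open baker map has this form on a slightly enlarged square.

The *inflow curve* is the set of points that never leave. The *outflow curve* is $W=\bigcup_jK_j\times J_j$, where the Cantor sets $K_j$ satisfy $K_k=\bigcup_{e:j\to k}\phi_e(K_j)$. It is unaffected by jitter, and we call its vertical segments *leaves*. Let $D_0$ be its dimension and $\kappa>0$ the escape rate. Write $\phi_\gamma$ for the composition along a path $\gamma$ of branches. We use two standard consequences of bounded distortion (Falconer 1997; Pesin 1997).

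**(F1)** The fluid that has been in the mixing region for the last $n$ steps has area at most $Ce^{-\kappa n}$.

**(F2)** For small $\epsilon$, the sets $K_j$ are covered by disjoint intervals $\phi_\gamma(I)$ with $|\phi_\gamma'|$ comparable to $\epsilon$. The number of these intervals is comparable to $\epsilon^{1-D_0}$.

Each rectangle has a left and a right *side*. The *flank* of a side is the part of the rectangle beyond the outermost leaf on that side. The other components of $Q_j\setminus W$ are *gaps*. A gap has generation 0 if it separates the images $\phi_e(K_j)$ under two neighbouring branches. Its images after $k$ steps have generation $k$ and width at most $a^k$. Every gap arises in this way.

The flank of a side $s$ meets only one vertical strip, the outermost one. The fluid in this intersection comes from the flank of a single side, which we call $\pi(s)$. Thus $\pi$ maps the $2r$ sides into themselves. We define

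$$b=\text{the number of sides that are periodic under }\pi. \tag{3}$$

On the periodic sides $\pi$ is a bijection. Hence there are exactly $b$ sequences of periodic sides $s_0,s_1,\dots$ with $\pi(s_t)=s_{t-1}$, which we call *channels*. Let $e_t$ be the outermost branch on side $s_t$, and put $\Psi_t(y)=\psi_{e_t}(y+\xi_t)$. These maps are contractions, so each channel has a unique bounded sequence of heights with

$$Y_{t-1}=\Psi_t(Y_t). \tag{4}$$

Each $Y_t$ lies at least $\eta$ from the top and bottom.

Without jitter, the point at height $Y_t$ on the outermost leaf of $s_t$ is periodic. Conversely, suppose a periodic point is *accessible*, meaning that its leaf borders a gap or a flank. Backward iteration lowers the generation of the gap until a flank is reached, and then follows $\pi$. The point is therefore one of those just described. So $b$ is the number of accessible periodic points and does not depend on the coordinates.

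The baker map has two increasing branches and $b=2$. Turning one branch through $180^\circ$ gives the folded (Smale) horseshoe, which has $b=1$ and the same $\kappa$, $D_0$ and Lyapunov exponent $\lambda$.

In fact every $b\ge1$ occurs with the same $\kappa$, $D_0$ and $\lambda$. Arrange $r$ squares in a ring. Let each receive three branches of slope $a<1/3$, the outer two from itself and the middle one from its predecessor. Then $b=2r$, and reversing one outer branch gives $b=2r-1$.

## Dynamics of the total population

Let $V_n$ be the occupied set after the $n$th advection, and $U_n$ the occupied set after the replication that follows. These sets are closed. As in the stripe model of Scheuring *et al.* (2001), death enters by reducing the replication ranges to positive net values. We assume that these lie between $\sigma_-$ and $\sigma<\eta$, in the following sense.

**(R1)** Within each rectangle, $U_n$ contains all points at distance at most $\sigma_-$ from $V_n$, and no point at distance greater than $\sigma$.

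Put $\rho=\sigma/(1-a)$, and let $L$ be the least integer with $a^L<\sigma_-$.

**Lemma 1.** *If $U_0$ meets the inflow curve, there is $n_0\ge1$ such that for all $n\ge n_0$*

$$W\subset V_n,\qquad U_n\subset\{\text{points within }2\rho\text{ of }W\}. \tag{5}$$

*Proof.* The largest horizontal distance $d_n$ of an occupied point from $W$ obeys $d_{n+1}\le ad_n+\sigma$. This gives the second inclusion.

Follow an occupied point that never leaves. The full vertical line through it at time $L+1$ is the image of a segment of length at most $a^L$ at time 1, and that segment is occupied by (R1). Every branch out of a rectangle maps part of a full vertical line onto a full vertical line. So at all late times every rectangle contains an occupied vertical line. The images of these lines after $L$ more steps come within $a^L$ of every leaf. Replication then covers $W$, and advection keeps it covered. ∎

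We call the points of $U_n\setminus V_n$ *newborn*. The boundary of $U_n$ relative to the rectangles is the *frontier*. By (R1), a frontier point lies at least $\sigma_-$ from $V_n$. It is therefore newborn, and for $n\ge n_0$ it lies at least $\sigma_-$ from $W$.

## A model of competition in two dimensions

Now let each occupied point belong to one of $m$ species. The initial pattern consists of finitely many path-connected patches, each of one species. Occupied fluid keeps its species, and only individuals in contact with the resource reproduce:

**(R2)** Each newborn point is joined to a *parent* in $V_n$ by an arc of length at most $\sigma$. Apart from the parent, the arc consists of newborn points of the parent's species.

Contested fluid may be divided in any way consistent with (R1) and (R2). The division may be random, provided that it is measurable and does not anticipate future jitter.

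The stripe rule of Scheuring *et al.* (2001) is one example. An isotropic example, with ranges $\sigma_1\ge\dots\ge\sigma_m$, is the *nearest-occupant rule*. For each vacant point, let $i$ be the lowest species index among its nearest occupied points. The point goes to species $i$ if its distance from them is at most $\sigma_i$. This rule keeps the union of the first $i$ species closed for every $i$, if these unions are closed initially. It satisfies (R2) with straight arcs, because an interior point of a shortest segment has a unique nearest occupant.

Our main result is the following. The constants $c,C>0$ depend only on the flow and on $\theta$.

**Theorem.** *Fix $\theta\ge1$, and let $\sigma\le\theta\sigma_-$ be sufficiently small. Suppose the initial pattern meets the inflow curve.*

*(a) With or without jitter, any $b$ species coexist from suitable initial patterns, and from all small deformations of these. At all late times each occupies an area between $c\sigma^{2-D_0}$ and $C\sigma^{2-D_0}$.*

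*(b) Without jitter, for every initial pattern there is a set of at most $2b$ species, each of which eventually keeps an area of at least $c\sigma$. All other species together eventually occupy at most $C\sigma^2\ln(1/\sigma)$. The number $2b$ cannot be lowered.*

*(c) If $C\sigma\le\delta\le\delta_0$, then with probability one at most $b$ species survive, each with an area as in (a). The others stop reproducing after a finite time, and their areas are $O(e^{-\kappa n})$. For linear branches and the nearest-occupant rule, this holds for every $\delta\in(0,\delta_0]$.*

## Ancestry and coexistence of the competitors

Take a newborn point $z_n$ with $n\ge2$, choose a parent, and let $z_{n-1}$ be the parent's position before advection. The parent is a limit of points outside $V_n$, and $z_{n-1}$ lies in the interior of its rectangle. Hence $z_{n-1}$ is a frontier point, and is itself newborn.

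Repeating this gives a *lineage* $z_n,z_{n-1},\dots,z_{n_0}$ of a single species. We write $y_t$ for the height of $z_t$. The *gate* of a channel at time $t$ is the part of the flank of $s_t$ with $|y-Y_t|\le2\rho$.

**Lemma 2.** *Let $T=2L+2r+1$. For every lineage ending at time $n$ there is a channel such that $z_t$ lies in its gate for all $n_0\le t\le n-T$.*

*Proof.* The arc in (R2) cannot cross $W$, which is already occupied. A newborn point and its parent therefore lie in the same gap or flank. Going back one step, there are three cases:

- If $z_t$ is in a gap of generation $k\ge1$, then $z_{t-1}$ is in a gap of generation $k-1$.
- If $z_t$ is in a gap of generation 0, then $z_{t-1}$ is in a flank.
- If $z_t$ is in the flank of $s$, then $z_{t-1}$ is in the flank of $\pi(s)$.

A gap containing the frontier point $z_{n-1}$ has width at least $2\sigma_-$, so its generation is below $L$. Hence $z_{n-1-L}$ lies in a flank. At all times up to $n-1-L-2r$ the lineage lies in the flanks of one channel.

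There $|y_{t-1}-\Psi_t(y_t)|\le a\sigma$. By (4), $|y_{t-1}-Y_{t-1}|\le a(|y_t-Y_t|+\sigma)$. So if the lineage is in the channel at time $u$, then

$$|y_t-Y_t|\le\rho+a^{u-t}\qquad(t\le u). \tag{6}$$

For $u-t\ge L$ the right-hand side is at most $2\rho$. ∎

The same argument applies to an invader introduced at a time $t\ge n_0$. Unless part of it is placed in one of the $b$ gates, it stops reproducing within $T=O(\ln(1/\sigma_-))$ steps. Neither rarity nor contact with the inflow curve ensures invasion.

We say that a species *holds* a channel if, at some time $t\ge n_0$, all frontier points in the gate belong to it. By (6), all newborn points in the flanks of that channel belong to it from time $t+L$ on. A channel once held is thus never lost, even to a faster competitor.

**Lemma 3.** *A species that holds a channel has area between $c\sigma^{2-D_0}$ and $C\sigma^{2-D_0}$ at all late times.*

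*Proof.* The upper bound follows from (5) and (F2).

Choose $p$ so that any two rectangles are joined by at least three paths of length $p$. Three such paths have disjoint images, and the middle one carries each outermost leaf to the edge of a gap. Starting from the outermost leaf of $s_t$, we can thus reach the edge of a gap in any rectangle in $p$ steps. All gaps met on the way have width at least a constant.

Continue along a path $\gamma$ from (F2), with $\epsilon$ a large constant multiple of $\sigma$, and choose $t=n-p-|\gamma|$. We obtain leaves $x_u$, $t\le u\le n$, each bordering a region $H_u$ on the corresponding side. Each $H_u$ is a flank or a gap wider than $5\rho/a_0$.

Suppose $z_u\in H_u$ is within $2\rho$ of $x_u$. Its parent is within $3\rho<a_0\eta$ of $x_u$, and so lies in the same vertical strip. Hence $z_{u-1}$ lies in $H_{u-1}$, within $3\rho/a_0$ of $x_{u-1}$. Any other edge of $H_{u-1}$ is more than $2\rho$ away, so (5) places $z_{u-1}$ within $2\rho$ of $x_{u-1}$.

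By induction, all newborn points of $H_n$ within $2\rho$ of $x_n$ descend from the flank of $s_t$. For large $n$ they belong to the holder. By (R1) and (5), they include a segment of length $\sigma_-$ on every horizontal line. Different paths $\gamma$ give different gaps, and there are at least $c\sigma^{1-D_0}$ of them. ∎

To prove (a), assign one species to each channel. Let it initially cover a neighbourhood of the outermost leaf of $s_0$, and keep the other species away from the closure of that flank. These conditions survive small deformations of the patches.

Advection brings occupied fluid into the closed flank of $s_t$ only from the closed flank of $s_{t-1}$. Replication cannot cross the occupied leaf. So the assigned species remains alone there and holds the channel, and Lemma 3 gives (a). The holding of the channel required only $\sigma<\eta$, with no restriction on the ratios of the ranges.

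## Exclusion analysis: how many species can share a gate

It remains to rule out that many species stay crowded in one gate. We do this by showing that lines of descent of different species cannot cross.

The outflow cuts patches apart, so we keep a record of the fluid that has left. Apply each branch (2) to the whole infinite strip $I_j\times\mathbb R$, while allowing replication only inside the rectangles. Different branches have disjoint images. This defines an extended pattern $\widehat U_n$ that agrees with $U_n$ on the rectangles and obeys the same horizontal bound as in (5).

Replication creates no new single-species path components, and advection makes finitely many copies of each. Hence $\widehat U_{n_0}$ has finitely many such components, which we call *colonies*.

Fix a channel, and identify the planes at different times through its extended branch maps. With this identification the sets $\widehat U_t$ increase with $t$, horizontal lines stay horizontal, and the lines $y=Y_t$ are all the same material line.

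Consider a lineage ending at a frontier point $z_n$ in the flank of $s_n$. Its arcs join into a path from a colony to $z_n$. Add the horizontal ray from $z_n$ pointing away from $W$, and call the result the *trail* of the lineage.

Let $\ell$ be the least integer with $2\rho a^\ell<\sigma_-$. It is bounded in terms of $a$ and $\theta$. Two lineages are *separated* if their heights differ by more than $2\rho$ at some time $t\ge n_0$ that is at least $\ell$ steps before either ends.

**Lemma 4.** *Let $A$ and $B$ be colonies of different species. There are no four pairwise separated lineages whose rays, in order of height, come from $A,B,A,B$.*

*Proof.* Cut a trail at $z_t$, where $t\le n-\ell$. The first part lies in $\widehat U_t$ and has one species.

The second part avoids $\widehat U_t$. For its arcs this holds because they are born later. For its ray, note that at time $n$ the set $\widehat U_t$ extends at most $2\rho a^\ell<\sigma_-$ beyond the outermost leaf, while $z_n$ is at least $\sigma_-$ beyond it.

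In the coordinates of time $t$, the heights along the second part differ from $y_t$ by at most

$$\sigma(a+a^2+\cdots)\le\rho. \tag{7}$$

Now cut two separated trails of different species at a time of separation. Their first parts are disjoint because the species differ. Their second parts are disjoint by (7). A first part cannot meet a second part, since only the former lies in $\widehat U_t$. For the same reasons, each trail avoids the other's colony.

Join the two $A$ trails by a path in $A$, and the two $B$ trails by a path in $B$. Truncate the rays at a distant vertical line. This gives two disjoint paths in a half-plane whose endpoints alternate on its boundary, contrary to the Jordan curve theorem. ∎

Put $R=5\rho a_0^{-\ell}\le C\sigma$, and take $\sigma$ so small that $R/a_0+\sigma<\eta/2$. A frontier point in the flank of $s_n$ is *remote* if $|y_n-Y_n|>R$.

**Lemma 5.** *After a finite time, all remote points on a given side of the material line $y=Y_n$ belong to one fixed species.*

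*Proof.* Suppose not. Since there are finitely many colonies, two colonies $A,B$ of different species each have remote descendants on that side at infinitely many times. Choose such descendants from $A,B,A,B$ at times $n_0+\ell\le n_1<n_2<n_3<n_4$, spaced at least $L$ apart.

For $i<j$, use the coordinates of time $t=n_i-\ell$. Ray $i$ lies more than $a_0^\ell R=5\rho$ from $Y_t$, so by (7) lineage $i$ lies more than $4\rho$ from $Y_t$. Ray $j$ lies within $a^L\le\rho$ of $Y_t$, and by (6) lineage $j$ lies within $2\rho$.

The lineages are thus pairwise separated, and their rays approach the material line in the order $1,2,3,4$. This contradicts Lemma 4. ∎

*Proof of (b).* Lemma 5 selects at most two species per channel. Each horizontal line of the flank with $\eta/2\le|y-Y_n|\le\eta$ carries a newborn segment of length $\sigma_-$. Its parents were remote one step earlier. Each selected species therefore has area at least $\eta\sigma_-/2$.

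Take a late lineage of any other species. It lies in a channel at time $n-1-L-2r$, and its frontier points in a channel are not remote from then on. Since $R<a_0\eta$, a non-remote point $z_t$ lies in the horizontal strip of $e_{t+1}$. So $z_{t+1}$ is in the channel too. By induction $z_n$ is in the channel, with $|y_n-Y_n|\le R/a_0+\sigma$.

By (5), the late births of all these species therefore cover an area of at most $C\sigma^2$ per step. By incompressibility and (F1), the upper limit of their total area is at most

$$C\sum_{k\ge0}\min(\sigma^2,e^{-\kappa k})\le C'\sigma^2\ln(1/\sigma).$$

For sharpness, use the nearest-occupant rule with equal ranges, and cover $W$ by full vertical bands. Divide the outer edge of the band on each periodic side between two species, exactly at height $Y_0$. All growth is horizontal, so the division stays at $Y_n$ and all $2b$ species persist. ∎

*Proof of (c).* We show that almost surely every channel is held. Lemma 2 then implies that only holders reproduce at late times, and Lemma 3 and (F1) give the areas.

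Let $\mathcal F_n$ be the history up to time $n$. Let $Z_n$ be the set of heights $y$ such that the frontier in the flank of $s_n$ contains two species at heights in $[y-2\rho,y+2\rho]$. This set is determined by $\mathcal F_n$.

If the channel is never held, then $Y_n\in Z_n$ for all $n\ge n_0$. By Lemma 5, $Z_n$ eventually lies within $R+2\rho$ of $Y_n$. So for some $k$ the following event occurs:

$$E_k=\{\,Z_n\neq\emptyset\ \text{ and }\ 0\le Y_n-\inf Z_n\le R+2\rho\ \text{ for all }n\ge k\,\}.$$

Now $Y_n=\psi_{e_{n+1}}(Y_{n+1}+\xi_{n+1})$, and $\xi_{n+1}$ is independent of $\mathcal F_n$ and $Y_{n+1}$ jointly. If $\delta\ge(R+2\rho)/a_0$, then for all $n\ge k$

$$\Pr(E_k\mid\mathcal F_n)\le\frac{R+2\rho}{2a_0\delta}\le\frac12. \tag{8}$$

By Lévy's zero–one law, the left-hand side converges almost surely to the indicator of $E_k$. Hence $\Pr(E_k)=0$.

Finally, take linear branches, the nearest-occupant rule and any $\delta>0$. Condition on the history up to a time $n_0$ at which (5) holds, with its horizontal bound also valid for $\widehat U_{n_0}$. Start an auxiliary process from $\widehat U_{n_0}$ in the whole plane. It is advected by the channel's branches without jitter, and it replicates everywhere. Lemma 4 holds for this process with the same proof.

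For linear branches, jitter only translates the pattern. Whatever the future jitter, the true pattern in the flank at heights $|y-Y_t|\le\eta/2$ is thus a translate of the auxiliary pattern around the material line $y=Y_{n_0}$. Indeed, advection widens the zone of agreement to $\min(\eta/2a,\eta)$, replication narrows it by at most $\sigma$, and the occupied leaf screens off everything on its inner side.

Call a value of $Y_{n_0}$ *bad* if, for some future jitter giving this value, the channel is never held. For a bad value, some pair of colonies of different species both have descendants on the frontier in the gate at arbitrarily late times.

Four bad values cannot share a pair. Their material lines are eventually more than $6\rho$ apart, so (6) would give four separated lineages of the kind that Lemma 4 forbids. There are therefore finitely many bad values. The conditional law of $Y_{n_0}$ has a density, so they have probability zero. ∎

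## Exact population equations and their stability

For striped populations the dynamics can be solved completely, without jitter. Suppose all branches have $|\phi_e'|=|\psi_e'|=a$ and that $d\ge2$ branches leave each rectangle. Then $e^{-\lambda}=a$ and $e^{-\kappa}=da$. Start from finitely many full vertical stripes, and let $N_i^{(n)}$ be the total width of species $i$ after the $n$th replication.

We use the rule of Scheuring *et al.* (2001). An exposed edge of species $i$ advances by $\sigma_i$, and a region reached from both ends is divided in the ratio of the ranges. From a vacant interval of length $g$ between species $i$ and $j$, species $i$ thus gains

$$h_{ij}(g)=r_i-\frac{\sigma_j}{\sigma_i+\sigma_j}\,[r_i+r_j-g]_+,\qquad r_i=\min(g,\sigma_i), \tag{9}$$

where $[x]_+=\max(x,0)$.

After a finite time every rectangle is inhabited. Let $\iota(s,n)$ be the outermost species on side $s$, and $w(s,n)$ the signed distance of its edge beyond the outermost leaf. Then

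$$\iota(s,n)=\iota(\pi s,n-1),\qquad w(s,n)=a\,w(\pi s,n-1)+\sigma_{\iota(s,n)}. \tag{10}$$

So $\iota$ becomes periodic in $n$ and then takes at most $b$ values. Moreover, $w(s,n)=\sigma_{\iota(s,n)}/(1-a)+\Delta(s,n)$, where $\Delta(s,n)=a\Delta(\pi s,n-1)=O(a^n)$.

Every vacant interval between stripes closes within $L+1$ steps. New ones open only between neighbouring vertical strips, one for each gap $G$ of generation 0.

Let the ends of $G$ be the images of the sides $s$ and $s'$. The interval opened there at step $n-k$ is bordered by $i=\iota(s,n-k-1)$ and $j=\iota(s',n-k-1)$. Its initial length is $|G|-a(w+w')$, with the two edge distances taken at time $n-k-1$. Each later step replaces an interval of length $g$ by $d$ intervals of length $a[g-\sigma_i-\sigma_j]_+$. Just before the $n$th replication there are therefore $d^k$ copies, of length

$$g=\Bigl[a^k|G|-\frac{a(\sigma_i+\sigma_j)}{1-a}-a^{k+1}\bigl(\Delta(s,n-k-1)+\Delta(s',n-k-1)\bigr)\Bigr]_+. \tag{11}$$

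Advection multiplies each $N_i$ by $da$. Adding the gains, we obtain for all sufficiently large $n$

$$N_i^{(n)}=e^{-\kappa}N_i^{(n-1)}+P_i^{(n)}, \tag{12}$$

$$P_i^{(n)}=\sigma_i\,\#\{s:\iota(s,n)=i\}+\sum_{k=0}^{L}d^k\sum h_{ij}(g). \tag{13}$$

The inner sum runs over those ends of generation-0 gaps for which $\iota(s,n-k-1)=i$. Equations (9)–(13) form an exact closed system for any number of species.

Setting $\Delta=0$ and using the periodic $\iota$ gives a periodic sequence $P_i^*(n)$. Since $h_{ij}$ is Lipschitz, $P_i^{(n)}=P_i^*(n)+O(a^n)$. Because $a<da$, summing (12) gives

$$N_i^{(n)}=\sum_{l\ge0}e^{-\kappa l}P_i^*(n-l)+A_ie^{-\kappa n}+O(e^{-\lambda n}) \tag{14}$$

with constants $A_i$.

Every striped initial condition therefore converges to a steady or periodic state, which depends only on which species hold the channels. The composition relaxes at the escape rate $\kappa$, whatever the replication ranges.

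## Results for the baker map

For the baker map, $d=2$, both sides are fixed by $\pi$, and the only gap of generation 0 has width $1-2a$. Only the initially leftmost and rightmost species survive. If these are species 1 and 2, the steady state is

$$N_1^*=\frac{\sigma_1+\sum_{k\ge0}2^kh_{12}(g_k)}{1-2a},\qquad g_k=\Bigl[(1-2a)a^k-\frac{a(\sigma_1+\sigma_2)}{1-a}\Bigr]_+, \tag{15}$$

and similarly for $N_2^*$. Here we keep the thin layers that grow beyond the two outermost leaves. In the folded horseshoe a single species survives, and it may be the slowest one.

Formula (15) can be compared with published data by hand. Take $a=0.4$, $\sigma_1=0.003$ and $\sigma_2=0.001$.

- The 15 intervals with $k\le3$ are wider than $\sigma_1+\sigma_2$.
- The 16 intervals with $k=4$ have $g_4=0.0024533$, so that $h_{12}=0.0022033$ and $h_{21}=0.00025$.
- All higher $g_k$ vanish.

Hence

$$\frac{N_1^*}{N_2^*}=\frac{0.003+0.0022033}{0.001+0.00025}=4.16.$$

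For these parameters Scheuring *et al.* (2001) fitted $\alpha=0.818\pm0.002$ and $\omega=2.312\pm0.006$. Their fixed-point condition $z^{1-\alpha}=\sigma_1/(\sigma_2\omega)$ then gives $z=4.2\pm0.1$, in agreement with (15).

We can also calculate the function that (1) was meant to describe. When the vacant intervals are stationary, the total population is constant. Their prescription for measuring $p_1$ and $p_2=1-p_1$, combined with (12), then reads

$$\frac{\sigma_1p_1}{\sigma_2p_2}=\frac{N_1^{(n+1)}/a-N_1^{(n)}}{N_2^{(n+1)}/a-N_2^{(n)}}=\frac{aN_1^{(n)}+(1-2a)N_1^*}{aN_2^{(n)}+(1-2a)N_2^*}. \tag{16}$$

This is a fractional-linear function of $z$, not a power law. Its logarithmic slope at the fixed point plays the role of $\alpha$ and equals $a/(1-a)$. The slope is below 1 for every $a<1/2$, which proves the stability condition that they had observed numerically.

At $a=0.4$ this local slope is $2/3$. Their larger exponent came from a global fit to transient data, and we do not derive that value.

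## Discussion

A hyperbolic open flow provides $b$ places in which a lineage can persist, one at each accessible periodic point. The fractal dimension sets the size of each surviving population, $\sigma^{2-D_0}$, but it does not determine how many populations survive. That number depends on how the flow folds, as the contrast between the baker map and the Smale horseshoe shows. No theory that describes the flow only through $\kappa$, $\lambda$ and $D_0$ can therefore decide whether coexistence occurs.

These results confirm the two-species coexistence found by Scheuring *et al.* (2001) for the baker map, and replace its fitted description by an exact one. They also show that, in this model, coexistence does not extend to arbitrarily many species and does not come from a general advantage of rarity. A slow species persists because it holds a gate that its rivals cannot reach.

We have assumed uniform hyperbolicity, small replication ranges and reproduction only at exposed edges. Diffusion between species, death inside the filaments and offspring that jump over occupied fluid are not covered. Neither is the wake of a cylinder, where the wall makes the dynamics nonhyperbolic, so there is no conflict with the three-species simulations of Károlyi *et al.* (2000). For nonlinear branches we have proved the bound $b$ when the jitter is at least a constant multiple of $\sigma$. Whether it also holds for typical initial patterns in a strictly periodic nonlinear flow remains open, and there our bound is $2b$.
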